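\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\para}[1]{\medskip\refstepcounter{thm}\noindent{\bf\thethm. #1.}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\dpi}{\dim_{\Pi}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ep}{\epsilon}
\newcommand{\bM}{\mathbb M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
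\newcommand{\cH}{\mathcal H}

\title{\bf Real and Stable Ranks for $C^*$--algebras of Finite Nuclear Dimension and for Multiplier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the higher real and stable ranks of every $C^*$--algebra of finite nuclear dimension. They are given by the formulas which L.~G.~Brown found for $CCR$ algebras, except that a stably properly infinite quotient makes the stable rank infinite. The same holds for type I algebras of finite topological dimension, for $\cZ$--stable algebras, and for transfinite extensions of all of these. An extension by such an ideal never increases a higher rank. For $\sigma$--unital $A$ we prove that $\RR(M(A))\le\dn(A)$, and we answer a question of Brown by proving that $\RR(M(A))\le1$ when $A$ is stable. An example shows that a properly infinite multiplier algebra can have infinite real rank.
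\end{abstract}

\section{Introduction.}

The stable rank, $\tsr(A)$, of Rieffel [Ri] and the real rank, $\RR(A)$, of Brown and Pedersen [BP1] both extend covering dimension to $C^*$--algebras. Their lowest values, stable rank one and real rank zero, are closely tied to $K$--theory. The higher values have mostly been computed one class at a time.

Let $d_n$ be the local dimension of the space of $n$--dimensional irreducible representations of $A$. Building on [Ri], Beggs and Evans [BE], and Nistor [N], Brown [B, Theorem 3.10] proved that a $CCR$ algebra of finite topological dimension satisfies
\begin{align}
\RR(A)&=\max\Big(1,\ \sup_n\Big\lceil\frac{d_n}{2n-1}\Big\rceil\Big)&&\text{unless }\RR(A)=0,\\
\tsr(A)&=\max\Big(2,\ \sup_n\Big\lceil\frac{2n-1+d_n}{2n}\Big\rceil\Big)&&\text{unless }\tsr(A)=1.
\end{align}
For general type I algebras, Thiel [T1] obtained upper estimates in terms of the topological dimension.

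We show that these formulas do not depend on type I structure. \emph{Formula} (1) \emph{holds for every $C^*$--algebra of finite nuclear dimension. So does} (2), \emph{unless the algebra has a stably properly infinite quotient, in which case $\tsr(A)=\infty$.} No separability, simplicity, or condition on the ideal lattice is needed. The full statement, Theorem 3.8, also covers type I algebras of finite topological dimension and $\cZ$--stable algebras. In particular $\RR(A)\le\dn(A)$ for all $A$ (Corollary 3.9).

The second subject of [B] is whether the rank of $A$ is the larger of the ranks of an ideal $I$ and of $A/I$. Brown treats four cases, and Thiel [T2] adds several classes of ideals, chiefly of real rank zero. Corollary 3.10 gives the equality for the higher ranks whenever $I$ is one of the algebras just mentioned, with $A/I$ arbitrary. For real rank it also allows any stable ideal. The corresponding results in [B] and [T2] require separability, an approximate identity of projections, and the corona factorization property.

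Finally, Brown [B, 3.16(iii)] discusses non--commutative analogues of the theorem $\dim\beta X=\dim X$. He asks whether $\RR(M(A))\le1$, or at least $\RR(M(A))<\infty$, for a large class of stable algebras. Thiel [T3] settled a number of cases, including stabilizations of countably decomposable factors. We prove that $\RR(M(A))\le1$ for every $\sigma$--unital stable $A$ (Theorem 4.2), and that $\RR(M(A))\le\dn(A)$ for every $\sigma$--unital $A$ (Theorem 4.3).

As in [N] and [B, Theorem 3.12], a tuple is made unimodular by mapping its approximate kernel into its approximate cokernel. Those proofs find the necessary room through the triviality theorem of Dixmier and Douady. Here the kernel is removed one small piece at a time (Lemma 3.2), and room is found by comparison in the Cuntz semigroup. For a self--adjoint pair, a resolvent exhibits a free module in the approximate cokernel (Lemma 3.4). The main difficulty comes from purely infinite quotients, in which a small piece can be as large as the whole algebra. It is handled by the general position result Lemma 3.5.

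\section{Preliminaries.}

\para{Definitions} Let $A$ be unital. We regard $x\in A^n$ as a column, and call it \emph{unimodular} if $|x|^2=\sum x_i^*x_i$ is invertible. Then $\tsr(A)\le n$ means that unimodular tuples are dense in $A^n$, and $\RR(A)\le n$ means that they are dense in $A_{\sa}^{n+1}$. The ranks of a general $A$ are those of its minimal unitization $\widetilde A$. We write $\rank$ for either one. Neither rank increases on passing to an ideal or a quotient ([Ri], [E]), and $\tsr(A)\le1+\max(\tsr(I),\tsr(A/I))$ by [Ri].

A \emph{stably properly infinite quotient} of $A$ is a non--zero unital quotient $B$ such that $\bM_k(B)$ is properly infinite for some $k$. If one exists, then $\tsr(A)=\infty$ by [Ri, 6.1 and 6.5].

A non--invertible positive element annihilates a unit vector in some irreducible representation. We use this as our test for invertibility, and usually omit the representation from the notation.

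\para{Finite Dimensional Representations} Let $H_n$ be the locally compact Hausdorff space of primitive ideals $P$ with $A/P\cong\bM_n$. Put $d_n(A)=\operatorname{loc\,dim}(H_n)$, with $d_n(A)=0$ if $H_n$ is empty, and define
\[\RR_f(A)=\sup_n\Big\lceil\frac{d_n(A)}{2n-1}\Big\rceil,\qquad \tsr_f(A)=\sup_n\Big\lceil\frac{2n-1+d_n(A)}{2n}\Big\rceil .\]
Each point of $H_n$ has a compact neighborhood $X$ which corresponds to a quotient $C(X,\bM_n)$ of $A$.

Let $A_l$ be the intersection of the kernels of the irreducible representations of dimension at most $l$. Theorems 3.9 and 3.6 of [B], applied to the subhomogeneous algebras $A/A_l$, give
\begin{gather*}
\rank_f(A)=\sup_l\,\rank(A/A_l)\le\rank(A),\\
\rank_f(A)=\max(\rank_f(I),\rank_f(A/I)).
\end{gather*}

\para{Comparison} We write $[a]$ for the class of $a\in(A\otimes\mathbb K)_+$ in the Cuntz semigroup $\Cu(A)$, and $\ll$ for compact containment. The relation $x<_sy$ means that $(k+1)x\le ky$ for some $k$. Following [OPR], $A$ has \emph{$m$--comparison} if $x<_sy_j$ for $j=0,\dots,m$ implies $x\le y_0+\dots+y_m$. This property passes to ideals. We need four facts.

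(C1) Let $e,u\in A$ be positive contractions with $ue=e$, and let $y\in\bM_n(A)_+$ satisfy $[u]\le[y]$. Then $e=s^*s$ for some $s\in y^{1/2}A^n$. Indeed $(u-\frac12)_+=d^*yd$ for some $d\in A^n$, and we take $s=\sqrt2\,y^{1/2}de^{1/2}$.

(C2) If $x'\ll x\le y$, there is $z$ with $x'+z\le y\le x+z$ ([RW, Lemma 7.1]).

(C3) If $(p+2)x\le y+px$ and $x\le ky$ for some integers $p,k$, then $x<_sy$. Iteration gives $2jx\le jy+px\le(j+pk)y$, and we take $j=pk+1$.

(C4) If an ideal $I$ has $m$--comparison, then the defining implication holds for $x\in\Cu(I)$ and $y_j\in\Cu(A)$. To see this, assume $A$ stable, and let $x=[a]<_s[b]$. Write $a\otimes1_{k+1}=\lim d_n^*(b\otimes1_k)d_n$ with matrices $d_n$ over $I$, and choose $h\in I_+$ with all their entries in $\overline{hI}$. Then $x<_s[hbh]\le[b]$ and $hbh\in I$.

\para{Nuclear Dimension} By definition [WZ2], $\dn(B)\le m$ if for each finite $\cF\subset B$ and $\eta>0$ there are finite dimensional algebras $F_0,\dots,F_m$ and completely positive contractions $\psi_i:B\to F_i$ and $\phi_i:F_i\to B$, with $\phi_i$ of order zero, such that $\|\sum\phi_i\psi_i(x)-x\|<\eta$ for $x\in\cF$. Nuclear dimension does not increase on passing to hereditary subalgebras. It is unchanged on passing to a full hereditary subalgebra or to the unitization. Algebras of nuclear dimension zero are locally finite dimensional. For these facts see [WZ2, \S2].

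For unital $B$, we write $\dpi(B)\le m$ if the same condition holds with each $F_i$ allowed to be an arbitrary bounded product of matrix algebras. This weaker condition clearly passes to bounded products, and it will be applied to multiplier algebras.

By [WZ1], an order zero map on a unital algebra has the form $\phi(\cdot)=g\rho(\cdot)$, where $g=\phi(1)$ and $\rho$ is a homomorphism whose range commutes with $g$. Also, order zero maps induce additive, order preserving maps of Cuntz semigroups.

We say that a $C^*$--algebra $I$ has \emph{property} (F) if there are $k\in\mathbb N$ and $c>0$ as follows. For each positive contraction $e\in I$ and all $a_1,\dots,a_k\in I_{\sa}$, there are self--adjoint contractions $\alpha_1,\dots,\alpha_k\in\widetilde I$ such that
\[\max_i\|\pi(e(a_i+\alpha_i)e)\|\ge c\]
for every irreducible representation $\pi$ with $\|\pi(e)\|=1$. Note that there is no bound on $\|a_i\|$.

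\begin{lemma}
Let $B=\widetilde I$, and assume $\dpi(B)\le m$.

{\rm(i)} The approximations can be chosen so that, with $h_i=\phi_i\psi_i(1)$, both $h_ix$ and $xh_i$ are within $\eta$ of $\phi_i\psi_i(x)$ for $x\in\cF$.

{\rm(ii)} $I$ has $m$--comparison.

{\rm(iii)} $I$ has property {\rm(F)}.
\end{lemma}

\begin{proof}
Take a net of approximations, and let $B_\infty$ be the algebra of bounded nets in $B$ modulo null nets. Forming products over the net gives products of matrix algebras $F_i$, maps $\psi_i:B\to F_i$, and order zero maps $\phi_i:F_i\to B_\infty$, such that $\sum\phi_i\psi_i$ is the inclusion of $B$. This inclusion is a homomorphism which dominates each $\phi_i\psi_i$. So Arveson's Radon--Nikodym theorem [A1, 1.4.2] gives $\phi_i\psi_i(x)=h_ix=xh_i$. This proves (i).

(ii) The argument is Robert's [Ro]. If $x,y\in B_+$ are orthogonal, then $\phi_i\psi_i(x)\phi_i\psi_i(y)=0$, and hence $\psi_i(x)\psi_i(y)$ lies in the ideal $\ker\phi_i$. So $\psi_i$ induces an order zero map into $F_i/\ker\phi_i$. This algebra has $0$--comparison (almost unperforation), since $F_i$ does and the property passes to quotients. Thus $[a]<_s[b_i]$ implies $[h_ia]\le[h_ib_i]\le[b_i]$. As $a=\sum h_ia$, we get $[a]\le\sum[b_i]$ in $\Cu(B_\infty)$, and hence in $\Cu(B)$.

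(iii) Let $e$ and $a_0,\dots,a_m$ be given, and put $\nu=1/(2m+2)$. Fix $i$, drop it from the notation, and write $\phi=g\rho$. Put
\[E=\psi(e),\qquad p=\chi_{[\nu,1]}(E),\qquad S=\re(\psi(1)\psi(eae)).\]
Let $\sigma$ be a self--adjoint unitary of $pFp$ with $\sigma pSp=|pSp|$. Define
\[\alpha=\phi\big(\nu^2(pE)^{-1}\sigma(pE)^{-1}\big),\qquad t=h\phi(p),\]
with inverses taken in $pFp$. Both are contractions. Since $he=\phi(E)$ and $h^2eae=g^2\rho(S)$, we have
\[t^*e(a+\alpha)et=g^4\rho(pSp)+\nu^2g^5\rho(\sigma).\]
The absolute value of this element is at least $\nu^2\phi(p)^5$.

Now $e=\sum\phi_i(E_i)\le\frac12+\sum\phi_i(p_i)$, and $y\le\nu/2+(2/\nu)^4y^5$ for $y\ge0$. Therefore
\[e\le\tfrac34+16\nu^{-6}\sum_i|t_i^*e(a_i+\alpha_i)et_i|.\]
At a suitable index of the net this holds in $B$ with $\frac78$ in place of $\frac34$. So (F) holds with $k=m+1$ and $c=\nu^7/64$.
\end{proof}

\begin{lemma}
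Let $\dpi(B)\le m$, and let $X$ be compact Hausdorff. Let $\lambda:B\to C(X,\bM_n)$ be a homomorphism whose range contains the constant matrices and the real scalar functions $a_0,\dots,a_m$. Then $(a_0,\dots,a_m)$ is a uniform limit of continuous real tuples with no common zero. In particular, $d_n(B)\le m$.
\end{lemma}

\begin{proof}
Lift $a_i$ to $x_i\in B_{\sa}$. Apply 2.5(i) to $1$, the $x_i$, and lifts of the matrix units. Then $\lambda(h_i)$ is within $O(\eta)$ of a scalar function $\mu_i$, where $\sum\mu_i=1+O(\eta)$, and $\lambda\phi_i\psi_i(x_i)=\mu_ia_i+O(\eta)$. Let $\sigma_i\in F_i$ be a self--adjoint unitary with $\sigma_i\psi_i(x_i)=|\psi_i(x_i)|$. Let $k_i(t)$ be the least eigenvalue of $\lambda\phi_i(\sigma_i)(t)$. The function $k_i$ is continuous, and $|k_i|\le1$.

Fix $t\in X$. If $\eta$ is small, there is $i$ with $\lambda(h_i)(t)\ge1/(m+2)$. Write the order zero map $\lambda\phi_i(\cdot)(t)$ as $g\rho$, so that $g\ge1/(m+2)$. Choose a common unit eigenvector $\xi$ of $g$ and $\rho(\sigma_i)$ with $g\rho(\sigma_i)\xi=k_i(t)\xi$, say $\rho(\sigma_i)\xi=\pm\xi$. With the same sign,
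\[\pm k_i(t)\ge1/(m+2)\quad\text{and}\quad\pm\langle g\rho(\psi_i(x_i))\xi,\xi\rangle\ge0.\]
The second inequality gives $\pm a_i(t)\ge-O(\eta)$. So the functions $a_i+\ep k_i$ have no common zero if $\eta$ is small compared with $\ep$. The last assertion follows from 2.2, since $\dim X=\RR(C(X))$.
\end{proof}

\para{Two Classes of Algebras} Let $\cS$ be the class of $C^*$--algebras with a composition series $\{I_\alpha\}$ in which each $I_{\alpha+1}/I_\alpha$ has $m$--comparison for some $m$ depending on $\alpha$. Let $\cR$ be the class of those with a composition series in which each $I_{\alpha+1}/I_\alpha$ satisfies one of the following:
\begin{itemize}
\item[(a)] It has $m$--comparison for some $m$, and it has property (F).
\item[(b)] It has $m$--comparison for some $m$, and it has no non--zero unital properly infinite quotient.
\item[(c)] It is stable.
\end{itemize}
Both classes are closed under extensions. By Lemma 2.5, both contain all algebras of finite nuclear dimension.

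Both contain every type I algebra $A$ of finite topological dimension. The latter condition means that the locally closed compact Hausdorff subsets of $\operatorname{prim}(A)$ have bounded dimension [BP2]. Each non--zero quotient of $A$ contains a non--zero commutative hereditary subalgebra [P, \S6.1]. This subalgebra has finite nuclear dimension, and hence so does the ideal it generates. Transfinite induction gives the composition series.

Both also contain every $\cZ$--stable algebra $I$, where $\cZ$ is the Jiang--Su algebra. Such an $I$ has $0$--comparison by [R\o, Theorem 4.5]. It also has (F), with $k=1$ and $c=\frac12$. Indeed, since $\cZ\cong\cZ^{\otimes\infty}$, we can write $I=I_0\otimes\cZ$ with $e$ and $a_1$ as close as we wish to elements $e_0\otimes1$ and $a_0\otimes1$. Take $\alpha_1=u\otimes h$, where $u$ is a positive contraction which is almost a unit for $e_0$, and $h$ is self--adjoint with spectrum $[-1,1]$. Every quotient of $I$ has the form $(I_0/J)\otimes\cZ$. In it, $e_0a_0e_0\otimes1+e_0^2\otimes h$ has norm at least $\|e_0^2+J\|$.

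\section{Main Results.}

Throughout 3.1--3.6, $A$ is unital and $I$ is an ideal of $A$.

\begin{defn}
Fix $g_0,\dots,g_4\in C_0(0,1]$ with $0\le g_j\le1$, $g_j(1)=1$, and $g_{j+1}g_j=g_j$. Let $E_{st}$, $0\le s,t\le l$, be the matrix units of $\bM_{l+1}$. An element $e$ of $I$ is \emph{$l$--small} if $e=\Phi(g_0\otimes E_{00})$ for some homomorphism $\Phi:C_0(0,1]\otimes\bM_{l+1}\to I$. We then put $u_j=\Phi(g_j\otimes E_{00})$ and $u=u_1$. Thus $ue=e$ and $l[u]\le[1]$.
\end{defn}

\begin{lemma}
Let $V$ be $A^n$ or $A_{\sa}^n$, and assume:

$(*)$ If $e\in I$ is $l$--small, $f\in A_+$, $x\in V$, and $|x|^2+f+e$ is invertible, then $x$ is a limit of elements $x'$ of $V$ with $|x'|^2+f$ invertible.

\noindent Then each $x\in V$ which is unimodular modulo $I$ and modulo $A_l$ is a limit of unimodular elements of $V$.
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible representation and $\xi$ a unit vector with $\pi(x_i)\xi=0$ for all $i$. Then $\pi(I)\ne0$ and $\dim\pi>l$. Choose a projection $P$ of rank $l+1$ with $P\xi=\xi$. By Kadison's transitivity theorem, $\{y\in I:\pi(y)P=P\pi(y)\}$ maps onto $B(P\cH_\pi)\cong\bM_{l+1}$. We arrange that $E_{00}$ is the projection on $\mathbb C\xi$. Since $C_0(0,1]\otimes\bM_{l+1}$ is projective [Lo], evaluation at $1$ lifts to a homomorphism $\Phi$. This gives an $l$--small $e$ with $\pi(e)\xi=\xi$.

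Hence the $x_i$ and the $l$--small elements generate $A$ as a left ideal. So $|x|^2+e_1+\dots+e_p$ is invertible for some $l$--small $e_1,\dots,e_p$. Now apply $(*)$ $p$ times.
\end{proof}

The next lemma splits $m+1$ pieces off a large element, so that $m$--comparison can be used. Orthogonal pieces are obtained from a finiteness hypothesis in a related way in [RT].

\begin{lemma}
Assume that $I$ has $m$--comparison, and put $l=2(m+2)^3$. Let $x\in\Cu(I)$ satisfy $lx\le[1]$, and let $y\in\Cu(A)$. Then $x\le y$ in each of the following cases.

{\rm(i)} $2[1]\le y+[1]$, and $A$ has no stably properly infinite quotient.

{\rm(ii)} $[1]\le y+2x$, and $I$ has no non--zero unital properly infinite quotient.
\end{lemma}

\begin{proof}
Let $j=1$ in case (i) and $j=0$ in case (ii). Call $z\in\Cu(A)$ \emph{$t$--large} if $(j+1)[1]\le z+tx+j[1]$. Thus $y$ is $2$--large. Suppose that $z$ is $t$--large and $2t\le l$. Then
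\[(2j+2)[1]\le2z+(2j+1)[1].\]
Let $J$ be the ideal generated by $z$. In case (i) we have $4[1]\le3[1]$, and hence $6[1]\le3[1]$, in $\Cu(A/J)$. In case (ii) we have $2[1]\le[1]$ and $[1]\le tx$ there, and the latter makes $A/J$ a quotient of $I$. In either case the hypothesis forces $J=A$, so $[1]\le kz$ for some $k$.

Using the displayed inequality twice gives $(2j+3)[1]\le4z+(2j+1)[1]$. By (C3), $[1]<_s4z$. Since $4(m+2)\le l$, it follows that $(m+2)x<_sz$. So (C4) gives $(m+2)x\le(m+1)z$.

Fix $x'\ll x$. Write $x=[a]$ and $z=[b]$, and choose $\ep>0$ with $x'\ll x''=[(a-\ep)_+]$. Then $(a-\ep)_+\otimes1_{m+2}=\sum_{i=0}^mw_i^*w_i$ for rows $w_i$ with entries in $b^{1/2}(A\otimes\mathbb K)$. The class $d=[\sum w_iw_i^*]$ satisfies
\[d\le z,\qquad d\le(m+1)(m+2)x,\qquad(m+2)x''\le(m+1)d.\]
Choose $d'\ll d$ with $(m+2)x'\le(m+1)d'$. By (C2) there is $z_1$ with $d'+z_1\le z\le d+z_1$. Then $x'<_sd'$, and $z_1$ is $(t+(m+1)(m+2))$--large.

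Starting from $y$, we can carry out this step $m+1$ times, because $2+m(m+1)(m+2)\le l/2$. We obtain $d_0'+\dots+d_m'\le y$ with $x'<_sd_i'$ for each $i$. By (C4), $x'\le y$. Since $x'\ll x$ was arbitrary, $x\le y$.
\end{proof}

For a self--adjoint tuple the perturbation must be symmetrized, as in the proof of [B, Theorem 3.12]. The next lemma gives a condition under which the extra term is harmless.

\begin{lemma}
Let $e,u\in A$ be positive contractions with $ue=e$. Let $a,b\in A_{\sa}$, $N\ge1$, and $\delta>0$. Put
\begin{gather*}
T=-(Na+i\delta)^{-1}b,\qquad W_1=(1+T^*T)^{-1/2},\qquad W_0=TW_1,\\
z=W_0^*uW_0+W_1^*uW_1.
\end{gather*}
Suppose that $s\in A$ satisfies $s^*s=e$ and $\|z^{1/2}s\|\le\eta$. Then for each $\ep>0$ there are self--adjoint $a',b'$ within $2\ep$ of $a,b$ such that $\|e\xi\|\le2\eta+\delta/\ep$ for every unit vector $\xi$ with $a'\xi=b'\xi=0$.
\end{lemma}

\begin{proof}
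We have $W_0^*W_0+W_1^*W_1=1$ and $NaW_0+bW_1=-i\delta W_0$. Let $w_j=W_js$. Then $w_0^*w_0+w_1^*w_1=e$. Since $w_j=w_ju$, also $\|w_j^2\|\le\|uw_j\|\le\eta$. Put
\[a'=a+\ep N^{-1}(w_0+w_0^*),\qquad b'=b+\ep(w_1+w_1^*).\]
The conclusion follows by applying to $\xi$ the identity
\[Nw_0^*a'+w_1^*b'=i\delta w_0^*+\ep e+\ep(w_0^2+w_1^2)^*.\qedhere\]
\end{proof}

The computation in the next proof is an operator form of the Aronszajn--Krein resolvent formula from perturbation theory.

\begin{lemma}
Let $I$ have property {\rm(F)} with constants $k,c$, and let $\Phi$ be as in {\rm3.1}. Let $S\subset\{1,\dots,l\}$ have at least $k$ elements, and put
\[r=\Phi\Big(g_4\otimes\sum_{t\in S}E_{tt}\Big),\qquad\Omega=\{\pi\in\widehat A:\|\pi(u_3)\|=1\}.\]
Fix $b\in A_{\sa}$ and $\theta>0$. Then the following holds for all $a$ in a dense open subset of $A_{\sa}$. If $N$ is large enough, then for each $\pi\in\Omega$ there is a unit vector $\zeta\in\pi(r)\cH_\pi$ with $\|(Na+i)^{-1}b\zeta\|<\theta$.
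\end{lemma}

\begin{proof}
Such a vector exists if and only if $\pi$ does not annihilate
\[\big(r(\theta^2-b(N^2a^2+1)^{-1}b)r\big)_+.\]
The set $\Omega$ is compact, and $\pi\mapsto\|\pi(y)\|$ is lower semicontinuous for each $y\in A$ ([D, 3.3.7 and 3.3.2]). So for fixed $N$ the condition is open in $a$. As $N\to\infty$, $\|(Na+i)^{-1}b\zeta\|$ decreases to $\dist(b\zeta,a\cH_\pi)$. By compactness again, it is enough to approximate a given $a$ by a self--adjoint $a'$ such that, for each $\pi\in\Omega$, some $\zeta\in r\cH_\pi$ satisfies
\[\dist(b\zeta,a'\cH_\pi)<\theta\|\zeta\|.\]

Let $\ep,\delta>0$. Put $R=(a+i\delta)^{-1}$ and $G=rbRbr$. Since $\im R=-\delta R^*R$, we have $\im G\le0$. So $\Sigma=(G-i\delta)^{-1}$ exists. Let $v_t=\Phi(g_4\otimes E_{t0})$. Apply (F) to $u_3$ and the elements $\ep^{-1}v_t^*(\re\Sigma)v_t$, for $k$ indices $t\in S$, to obtain contractions $\alpha_t$. Set
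\[\alpha=\ep\sum_tv_t\alpha_tv_t^*,\qquad a'=a+br\alpha rb.\]
Then $\|\alpha\|\le\ep$ and $\|a'-a\|\le\ep\|b\|^2$.

Fix $\pi\in\Omega$. By (F) there are an index $t$ and a unit vector $\xi$ such that, with $\zeta_1=v_tu_3\xi$, the number $\lambda=\langle(\Sigma+\alpha)\zeta_1,\zeta_1\rangle$ satisfies $|\lambda|\ge c\ep/2$. Note that $\|\zeta_1\|\le1$ and $r\zeta_1=\zeta_1$. Define
\[\zeta_0=\Sigma\zeta_1,\qquad\chi=Rbr\zeta_0,\qquad\zeta=r(\zeta_0+\alpha G\zeta_0).\]
Since $rb\chi=G\zeta_0=\zeta_1+i\delta\zeta_0$, we have
\begin{gather*}
(a'+i\delta)\chi=b\zeta,\qquad\langle\zeta,\zeta_1\rangle=\lambda+i\delta\langle\alpha\zeta_0,\zeta_1\rangle,\\
\im\lambda=-\im\langle(G-i\delta)\zeta_0,\zeta_0\rangle=\delta\|\chi\|^2+\delta\|\zeta_0\|^2.
\end{gather*}
Put $\tau=(2\delta/(c\ep))^{1/2}$. By the last equation, both $\delta\|\chi\|$ and $\delta\|\zeta_0\|$ are at most $(\delta|\lambda|)^{1/2}\le\tau|\lambda|$. The first two equations now give
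\[\dist(b\zeta,a'\cH_\pi)\le\tau|\lambda|,\qquad\|\zeta\|\ge(1-\ep\tau)|\lambda|.\]
So it suffices to choose $\delta$ with $\tau<\theta(1-\ep\tau)$.
\end{proof}

\begin{prop}
Let $n\ge2$. In each of the following cases there is $l$ for which condition $(*)$ of Lemma {\rm3.2} holds.

{\rm(i)} $V=A^n$, $I$ has $m$--comparison, and $A$ has no stably properly infinite quotient.

{\rm(ii)} $V=A_{\sa}^n$, and $I$ satisfies {\rm(a)}, {\rm(b)}, or {\rm(c)} of {\rm2.7}.
\end{prop}

\begin{proof}
Suppose that $|x|^2+f+e\ge2\kappa>0$. Then $|x'|^2+f+e\ge\kappa$ for all $x'$ near $x$. So it is enough to find $x'\in V$, arbitrarily near $x$, such that $\|e\xi\|<\kappa$ for every unit vector $\xi$ with $x'\xi=0$.

(i) Take $l$ from Lemma 3.3. For $\eta>0$ let $y=(\eta^2-xx^*)_+\in\bM_n(A)$. Since $\eta^2\le y+xx^*$, we have $n[1]\le[y]+[1]$. Thus $[u]\le[y]$ by 3.3(i). By (C1) there is $w\in y^{1/2}A^n$ with $w^*w=e$, and then $\|w^*x\|\le\eta$. Let $x'=x+\ep w$. As $w^*x'=w^*x+\ep e$, the equation $x'\xi=0$ implies $\|e\xi\|\le\eta/\ep$. Take $\eta<\kappa\ep$.

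(ii) We perturb only the first two entries $a,b$ of $x$, and use the notation of Lemma 3.4. Note that $z\in I$ and $[z]\le2[u]$. It is enough to find a constant $C$ with the following property. For each $\delta>0$, after an arbitrarily small perturbation of $a$, there are $N\ge1$ and $s\in A$ with
\[s^*s=e,\qquad\|z^{1/2}s\|\le C\delta.\]
For then, given $\ep$, we apply Lemma 3.4 with $\delta$ so small that $2C\delta+\delta/\ep<\kappa$.

In case (c) take $l=N=1$. There are isometries $S_j\in M(I)$ with $\sum S_jS_j^*=1$ strictly. Then $\|z^{1/2}S_j\|\to0$, and $s=S_je^{1/2}$ works for large $j$.

In case (b) take $l$ from Lemma 3.3, $N=1$, and $y=(\delta^2-z)_+$. Then $[1]\le[y]+2[u]$, so $[u]\le[y]$ by 3.3(ii). The element $s\in y^{1/2}A$ given by (C1) satisfies $\|z^{1/2}s\|\le\delta$.

In case (a) let $L=\max(k,4)$ and $l=(m+1)L$. Partition $\{1,\dots,l\}$ into $m+1$ sets of size $L$, and let $r_0,\dots,r_m$ be the corresponding elements of Lemma 3.5. They are orthogonal to each other and to $u$, and $4[u]\le[r_j]$. Perturb $a$ into the intersection of the $m+1$ dense open sets given by that lemma for $\theta=\delta^2$. Since
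\[T=-\delta^{-1}\big((N/\delta)a+i\big)^{-1}b,\]
we can choose $N$ so that for each $j$ and each $\pi\in\Omega$ there is a unit vector $\zeta\in r_j\cH_\pi$ with $\|T\zeta\|<\delta$.

By functional calculus, $\|W_0\zeta\|$ and $\|(1-W_1)\zeta\|$ are at most $\|T\zeta\|$. As $u\zeta=0$, this gives $\langle z\zeta,\zeta\rangle<2\delta^2$. Hence no $\pi\in\Omega$ annihilates
\[y_j=\big(r_j(2\delta^2-z)r_j\big)_+.\]
Every irreducible $\pi$ with $\pi(u_2)\ne0$ lies in $\Omega$. So $u_2$ is in the ideal generated by $y_j$, and therefore $[u]$ is bounded by a finite multiple of $[y_j]$. Moreover $2\delta^2r_j^2\le y_j+r_jzr_j$, so that
\[4[u]\le[r_j]\le[y_j]+2[u].\]
By (C3), $[u]<_s[y_j]$.

The elements $y_j'=r_jy_jr_j$ are mutually orthogonal, and $[y_j']=[y_j]$ because $y_j\in\overline{r_jAr_j}$. By (C4), $[u]\le[\sum y_j']$. So (C1) gives $s=\sum s_j$ with $s_j\in\overline{y_j'A}$ and $s^*s=\sum s_j^*s_j=e$. Finally,
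\[y_j'(2\delta^2-z)y_j'=r_jy_j^3r_j\ge0,\]
which implies $s_j^*zs_j\le2\delta^2s_j^*s_j$. Thus $\|z^{1/2}s\|\le\sqrt2\,(m+1)\delta$.
\end{proof}

\begin{thm}
Let $I$ be an ideal of a $C^*$--algebra $A$.

{\rm(i)} If $I\in\cS$ and $A$ has no stably properly infinite quotient, then
\[\tsr(A)\le\max(2,\tsr_f(I),\tsr(A/I)).\]

{\rm(ii)} If $I\in\cR$, then
\[\RR(A)\le\max(1,\RR_f(I),\RR(A/I)).\]
\end{thm}

\begin{proof}
We may assume $A$ unital, since a non--zero quotient of $\widetilde A$ either is a quotient of $A$ or has a character. Let $n$ be the right side, assumed finite. Let $V=A^n$ in (i) and $V=A_{\sa}^{n+1}$ in (ii). By 2.2, $\rank_f(A)\le n$.

Let $\{I_\alpha\}$ be a composition series for $I$ as in 2.7. We prove by transfinite induction that each $x\in V$ which is unimodular modulo $I_\alpha$ is a limit of unimodular elements of $V$. This suffices, because $\rank(A/I)\le n$.

The case $\alpha=0$ is trivial. If $\alpha$ is a limit ordinal, then $x$ is already unimodular modulo some earlier ideal. Suppose that $x$ is unimodular modulo $I_{\alpha+1}$. Put $B=A/I_\alpha$ and $J=I_{\alpha+1}/I_\alpha$, and take $l$ from Proposition 3.6 for this pair. Since $\rank(B/B_l)\le n$, a small perturbation makes the image of $x$ in $B$ unimodular modulo $B_l$, while keeping it unimodular modulo $J$. By Lemma 3.2, a further small perturbation makes it unimodular in $B$. These perturbations lift to $V$, and the induction hypothesis applies.
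\end{proof}

\begin{thm}
Let $A$ be a $C^*$--algebra.

{\rm(i)} Let $A\in\cS$. If $A$ has a stably properly infinite quotient, then $\tsr(A)=\infty$. Otherwise, either $\tsr(A)=1$ or
\[\tsr(A)=\max\Big(2,\ \sup_n\Big\lceil\frac{2n-1+d_n(A)}{2n}\Big\rceil\Big).\]

{\rm(ii)} If $A\in\cR$, then either $\RR(A)=0$ or
\[\RR(A)=\max\Big(1,\ \sup_n\Big\lceil\frac{d_n(A)}{2n-1}\Big\rceil\Big).\]
Both parts apply if $A$ has finite nuclear dimension, or is type {\rm I} of finite topological dimension, or is $\cZ$--stable.
\end{thm}

\begin{proof}
The upper bounds are the case $I=A$ of Theorem 3.7. The lower bounds are in 2.1 and 2.2, and the last assertion is in 2.7.
\end{proof}

\begin{cor}
If $\dn(A)=d<\infty$, then $\RR(A)\le d$. Moreover, $\tsr(A)$ is either infinite or at most $\max(2,1+\lfloor d/2\rfloor)$.
\end{cor}

\begin{proof}
By Lemma 2.6, $d_n(A)\le d$ for all $n$. Apply Theorem 3.8, and note that when $d=0$, $A$ is locally finite dimensional and so has real rank zero.
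\end{proof}

\begin{cor}
Let $I$ be an ideal of an arbitrary $C^*$--algebra $A$.

{\rm(i)} If $I\in\cS$, then $\tsr(A)=\max(\tsr(I),\tsr(A/I))$, unless this maximum is $1$.

{\rm(ii)} If $I\in\cR$, then $\RR(A)=\max(\RR(I),\RR(A/I))$, unless this maximum is $0$.
\end{cor}

\begin{proof}
We may assume that the maximum is finite. In (i) this makes $\tsr(A)$ finite, so $A$ has no stably properly infinite quotient. Now use Theorem 3.7 and the inequality $\rank_f(I)\le\rank(I)$.
\end{proof}

\begin{rmk}
(i) The cases excluded from Corollary 3.10 are decided by the boundary maps of $K$--theory; see [B, \S1].

(ii) Some regularity hypothesis is needed in Theorem 3.8. Villadsen [V] constructed simple infinite dimensional $AH$ algebras of arbitrarily large stable and real rank.

(iii) Let $A=C(X)\rtimes\mathbb Z$, for any homeomorphism of a finite dimensional compact metric space $X$. Then $\dn(A)<\infty$ by [HW], and every simple quotient of $A$ has a tracial state. If $X_n$ is the set of points of least period $n$, then $H_n\cong(X_n/\mathbb Z)\times\mathbb T$. So, with $\dim\emptyset=-1$, and apart from the low rank cases,
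\begin{align*}
\RR(A)&=\max\Big(1,\ \sup_n\Big\lceil\frac{1+\dim X_n}{2n-1}\Big\rceil\Big),\\
\tsr(A)&=\max\Big(2,\ 1+\sup_n\Big\lceil\frac{\dim X_n}{2n}\Big\rceil\Big).
\end{align*}
\end{rmk}

\section{Multiplier Algebras.}

For stable algebras no comparison hypothesis is needed, because the method of Lemma 3.5 produces an isometry in place of a single vector.

\begin{prop}
Let $B$ be a unital $C^*$--algebra. Assume that for each $G\in B$ and $\eta>0$ there are isometries $t_1,t_2\in B$ with $\|t_2^*Gt_1\|<\eta$. Then $\RR(B)\le1$.
\end{prop}

\begin{proof}
By composing isometries, we can satisfy the hypothesis for finitely many $G$ at once. We first prove the following.

\emph{Given $a\in B_{\sa}$, a contraction $x\in B$, and $\ep,\theta>0$, there are $a'\in B_{\sa}$ with $\|a'-a\|\le2\ep$ and an isometry $s$ with $\dist(xs,a'B)<\theta$.}

Let $0<\delta<\ep\theta^2$, $R=(a+i\delta)^{-1}$, and $G=x^*Rx$. Choose isometries with $\|t_2^*t_1\|<\eta$ and $\|t_2^*Gt_1\|<\eta$. Put
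\[g=t_1^*Gt_1,\qquad\chi=Rxt_1,\qquad a'=a+\ep x(t_1t_2^*+t_2t_1^*)x^*.\]
Then $(a'+i\delta)\chi=xv$, where $v=t_1+\ep t_2g+\ep t_1t_2^*Gt_1$. Since $\|g\|\le1/\delta$, for small $\eta$ we have
\[v^*v\ge\tfrac12(1+\ep^2g^*g)\ge-\ep\im g=\ep\delta\chi^*\chi.\]
Thus $s=v|v|^{-1}$ is an isometry, and
\[\big\|xs-a'\chi|v|^{-1}\big\|=\delta\big\|\chi|v|^{-1}\big\|\le(\delta/\ep)^{1/2}<\theta.\]

Now let $a,b\in B_{\sa}$ with $\|b\|\le1$, let $\ep>0$, and put $\theta=\ep/(1+\ep)$. Apply the statement above with $x=1$ to obtain $a_1$ and $s_1$. Apply it again to $a_1$ with $x=bs_1$ to obtain $a'$ and $s_2$. The second perturbation is taken so small that $\|a'-a\|\le3\ep$ and still $\dist(s_1,a'B)<\theta$. With $s=s_1s_2$, both $s$ and $bs$ are at distance less than $\theta$ from $a'B$.

Put $b'=b+\ep(s+s^*)$. If $\xi$ is a unit vector with $a'\xi=0$, then $\|s^*\xi\|<\theta$ and $\|s^*b\xi\|<\theta$. Therefore $\|s^*b'\xi\|>\ep-\theta-\ep\theta=0$. So $(a',b')$ is unimodular.
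\end{proof}

Let $A$ be $\sigma$--unital, $\cF\subset M(A)$ finite, and $\eta>0$. We use the usual partitions of unity from [A2]. There is an approximate identity $(e_j)$, with $e_0=0$ and $e_{j+1}e_j=e_j$, such that the elements $f_j=(e_j-e_{j-1})^{1/2}$ satisfy
\[\sum_j\|f_jx-xf_j\|<\eta\qquad(x\in\cF).\]
Here $\sum f_j^2=1$ strictly, and $f_jf_k=0$ for $|j-k|\ge2$.

\begin{thm}
If $A$ is $\sigma$--unital and stable, then $\RR(M(A))\le1$. More generally, $\RR(M(A)\otimes_\gamma D)\le1$ for every unital $C^*$--algebra $D$ and every $C^*$--norm $\gamma$.
\end{thm}

\begin{proof}
Choose isometries $S_j\in M(A)$ with $\sum S_jS_j^*=1$ strictly. Then $\|yS_j\|\to0$ and $\|S_j^*y\|\to0$ for $y\in A$. Given $G\in M(A)$, choose integers $p(1)<q(1)<p(2)<\cdots$ so that
\[\|f_jS_{q(j)}^*GS_{p(k)}f_k\|<2^{-j-k}\eta\qquad(j,k\ge1).\]
This is possible because, when the later of $q(j)$ and $p(k)$ is chosen, either $GS_{p(k)}f_k$ or $f_jS_{q(j)}^*G$ is a fixed element of $A$.

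For a finite set $J$, the sum $t=\sum_{k\in J}S_{p(k)}f_k$ satisfies $t^*t=\sum_Jf_k^2$ and $tt^*\le\sum_JS_{p(k)}S_{p(k)}^*$. Hence $t_1=\sum S_{p(k)}f_k$ converges strictly to an isometry, and so does $t_2=\sum S_{q(j)}f_j$. By construction $\|t_2^*Gt_1\|<\eta$, so Proposition 4.1 applies. Its hypothesis passes to $M(A)\otimes_\gamma D$ by approximation with finite sums of elementary tensors.
\end{proof}

For example, $B(\ell^2)\otimes_{\min}B(\ell^2)$ does not have real rank zero [O]. So every $C^*$--tensor product of $B(\ell^2)$ with itself has real rank exactly one. For the maximal norm this value was left open in [T3, 4.12 and 4.13].

\begin{thm}
Let $A$ be $\sigma$--unital with $\dn(A)=d<\infty$. Then both parts of Theorem {\rm3.8} apply to $M(A)$, and
\[\RR(M(A))\le d.\]
Moreover, $\tsr(M(A))$ is either infinite or at most $\max(2,1+\lfloor d/2\rfloor)$.
\end{thm}

\begin{proof}
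We first show that $\dpi(M(A))\le2d+1$. Given $\cF$ and $\eta$, take $(f_j)$ as above. The algebra $\overline{f_jAf_j}$ has nuclear dimension at most $d$. Choose approximations $\psi_{i,j},\phi_{i,j}$, $0\le i\le d$, in this algebra for $f_j\cF f_j$ and $\eta$. For each $i$, and with $j$ restricted to one parity, consider the maps
\[x\mapsto\big(\psi_{i,j}(f_jxf_j)\big)_j,\qquad(y_j)_j\mapsto\sum_j\phi_{i,j}(y_j).\]
The sum is orthogonal and converges strictly, and the second map has order zero. The $2d+2$ composites add up to a map within $3\eta$ of the identity on $\cF$. By Lemma 2.5, $M(A)\in\cR\cap\cS$.

Next we show that $d_n(M(A)/A)\le d$. Let $\lambda:M(A)\to C(X,\bM_n)$ be a surjection which annihilates $A$. Choose $(f_j)$ for a set of lifts of the matrix units. If $S$ is a set of positive integers of one parity, then $f_S=\sum_{j\in S}f_j$ commutes with these lifts modulo $A$. So $\lambda(f_S)$ is a scalar function $\varphi_S\ge0$. Since $\varphi_{\rm even}^2+\varphi_{\rm odd}^2=1$, the closed sets
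\[Y=\{\varphi_{\rm even}\ge\tfrac12\},\qquad Y'=\{\varphi_{\rm odd}\ge\tfrac12\}\]
cover $X$. By the closed sum theorem and symmetry, it is enough to prove $\dim Y\le d$.

Let $a_0,\dots,a_d$ be real continuous functions on $Y$. Let $\cF$ be a finite self--adjoint set containing $1$ and lifts of the $a_i$ and of the matrix units. Partition the even indices into consecutive finite blocks $J_1<J_2<\cdots$ such that
\[\|f_{J_p}xf_T\|<2^{-p}\]
for all $x\in\cF$ and all sets $T$ of even indices beyond $J_{p+1}$. This can be done recursively, since $f_{J_p}x\in A$.

Now let $p$ run through one parity, and let $S=\bigcup J_p$. For $x\in\cF$ our choice gives
\[f_Sxf_S-\sum_pf_{J_p}xf_{J_p}\in A.\]
Put $D_p=\overline{f_{J_p}Af_{J_p}}$ and $Y_S=\{\varphi_S\ge\frac12\}$, and regard $\prod D_p$ as a subalgebra of $M(A)$. Its image in $C(Y_S,\bM_n)$ contains $\varphi_S^2\lambda(x)$ for $x\in\cF$. As $\varphi_S^2$ is invertible there, the image contains the unit, the matrix units, and the $a_i$. Since the image is unital, the homomorphism extends from the ideal $\prod D_p$ to $\prod\widetilde D_p$. Also $\dpi(\prod\widetilde D_p)\le d$. By Lemma 2.6, $(a_0,\dots,a_d)$ can be approximated on $Y_S$ by tuples with no common zero. The two choices of parity for $p$ partition $Y$ into two disjoint closed sets $Y_S$. Hence $\dim Y\le d$.

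Since also $d_n(A)\le d$, 2.2 gives $\RR_f(M(A))\le d$ and $\tsr_f(M(A))\le1+\lfloor d/2\rfloor$. Theorem 3.8 now gives all the assertions except that $\RR(M(A))=0$ when $d=0$. In that case $A$ has real rank zero, stable rank one, and $K_1(A)=0$. For such $\sigma$--unital algebras, $\RR(M(A))=0$ by Lin [L, Theorem 10].
\end{proof}

\para{Example} The hypothesis of Proposition 4.1 cannot be weakened to proper infiniteness. \emph{There is a separable continuous trace algebra whose multiplier algebra is properly infinite and has infinite real rank.} The Hilbert module and the fixed point argument below are adapted from Ravnanger, R\o rdam, and Toyota [RRT], who used them to study $K_1$--injectivity.

Let $X$ be the compact convex set of points $x=(\omega,t,t_0,t_1,\dots)$, where $\omega$ is a state of the Cuntz algebra $\mathcal O_2$, $t\in[0,1]$, and $t_i\in[-1,1]$. Let $E$ be the Hilbert $C(X)$--module obtained by completing $C(X,\mathcal O_2)$ for the inner product $\langle b,c\rangle(x)=\omega(b(x)^*c(x))$. Put
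\[B=\mathcal L(C(X)\oplus E)=M(\mathcal K(C(X)\oplus E)).\]
Since $\mathcal O_2$ acts unitally on $E$, and $E$ has a summand isomorphic to $C(X)$, the algebra $B$ is properly infinite.

Fix $n\ge2$ and isometries $s_1,\dots,s_n\in\mathcal O_2$ with $\sum s_is_i^*=1$. Define a column
\[\beta(x)=(1-t)(s_1^*,\dots,s_n^*)+t(1,0,\dots,0),\]
and regard its entries as elements of $E$. Let
\[a_0=\begin{pmatrix}t_0&0\\0&1\end{pmatrix},\qquad a_i=\begin{pmatrix}t_i&\beta_i^*\\ \beta_i&0\end{pmatrix}\quad(1\le i\le n).\]
Suppose that $(a_0',\dots,a_n')$ is a unimodular self--adjoint tuple very close to this one. The lower right corner of $a_0'$ is invertible, so there is $v=(1,v')$ close to $(1,0)$ with $a_0'v\in C(X)\oplus0$. Let $b_i$ be the $E$--component of $a_i'v$ for $1\le i\le n$, and let $\mu_i=\langle v,a_i'v\rangle$ for $0\le i\le n$. Then $b$ is close to $\beta$ in $E^n$, and $\mu_i$ is real and close to $t_i$. At a common zero of $b$ and $\mu$, every $a_i'v$ would vanish. So there is no common zero.

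By density and compactness we may assume that $b\in C(X,\mathcal O_2^n)$. For $t\le\frac14$ and for $t\ge\frac34$, $\beta$ has norm at least $\frac12$ in the fibre of $E^n$. Interpolating linearly there, we may also assume that $b(x)=\beta(x)$ when $t$ is $0$ or $1$.

Let $\sigma(x)$ and $\tau(x)$ be the minima of the spectra of $b(x)^*b(x)$ and $b(x)b(x)^*$. They are continuous, and they are equal when both are positive. Also $(\sigma,\tau)=(1,1)$ at $t=0$, and $(\sigma,\tau)=(1,0)$ at $t=1$. Assign to $x$ the set of points $(\omega',t',t_0',\dots)$ of $X$ such that
\begin{itemize}
\item $\omega'(b(x)^*b(x))=\sigma(x)$;
\item $t'$ is the point of $[0,1]$ nearest to $t+2\tau(x)-\sigma(x)$;
\item $t_i'$ is the point of $[-1,1]$ nearest to $t_i-\mu_i(x)$ for $i\le n$, and $t_i'=0$ for $i>n$.
\end{itemize}
This correspondence has closed graph and non--empty convex values. By Glicksberg's theorem [G] it has a fixed point $x$. There $|t_i|<1$, so $\mu(x)=0$. Also $0<t<1$, so $\sigma(x)=2\tau(x)$, which forces $\sigma(x)=0$. Thus $\omega(b(x)^*b(x))=0$, and $x$ is a common zero of $b$ and $\mu$. This contradiction shows that $\RR(B)>n$ for every $n$.

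\para{Questions} 1. Does formula (1) follow from $m$--comparison alone? Property (F) was used only to deal with properly infinite quotients. A test case is whether every purely infinite $C^*$--algebra has real rank at most one.

2. Theorem 4.2 answers the second question of [B, 3.16(iii)]. The first asks for bounds on both ranks of $M(A)$ in terms of topological dimension, when $A$ is separable and has only finite dimensional irreducible representations. Theorem 4.3 gives the real rank bound with nuclear dimension in place of topological dimension. It does not settle the stable rank part. Can such an $M(A)$ have a stably properly infinite quotient?

\end{document}
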